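\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[letterpaper]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Od}{\Omega_\delta}
\newcommand{\Le}{|\log\eps|}
\newcommand{\Ld}{|\log\delta|}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{Degrees of hole vortices of Ginzburg--Landau minimizers\\ beyond the first critical field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Abstract: We study minimizers of the two-dimensional Ginzburg--Landau functional in a domain with finitely many circular holes of radius $\delta$. Their degrees on the holes are known to agree with those of $\mathbb S^1$-valued minimizers when $\Le\gg\Ld$ and the external field $H$ is of order $\Ld$. We treat all $\eps\ll\delta\ll1$ and all $H\ll\eps^{-2}$, so the holes may be surrounded by bulk vortices. Up to rounding and an explicit error, each degree equals a flux in an obstacle problem. This shows when the $\mathbb S^1$-valued approximation fails. It also shows that, in the mixed phase, a hole passes from degree $d$ to degree $d+1$ at $H\asymp\delta^{-2}(\eps/\delta)^{1/d}$. The proof rests on pointwise estimates of the induced magnetic field.

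\section{Introduction}

A type-II superconductor in a strong magnetic field is threaded by vortex lines, whose motion dissipates energy. A common remedy is to introduce holes, or columnar defects, that trap the flux. A hole can hold several flux quanta, and the basic question is how many it holds in the ground state. In the Ginzburg--Landau theory of a cylindrical sample, this number is the degree of the order parameter on the boundary of the hole. Multiply quantized hole vortices were predicted by London-type calculations in \cite{MS,Buz}.

Let $\eps$ be the inverse of the Ginzburg--Landau parameter and $H$ the external field. In a sample without holes, vortices appear at a first critical field of order $\Le$. Above it their density is governed by an obstacle problem, as shown by Sandier and Serfaty \cite{SS00,SS07,SS12}. For holes of fixed size, Alama and Bronsard \cite{AB} described the growth of the degrees and the onset of bulk vortices. Small pinning sites modeled by a variable potential were studied in \cite{DM,DS}. Berlyand and Rybalko \cite{BR} homogenized the $\mathbb S^1$-valued problem for a lattice of small holes.

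Our starting point is the theorem of Berlyand, Golovaty, Iaroshenko and Rybalko \cite{BGIR} on finitely many holes of radius $\delta\to0$. They assume that
\begin{equation}\label{eq:old}
\Le\gg\Ld,\qquad H=\sigma\Ld,
\end{equation}
and prove that, for $\sigma$ outside a discrete set, the $\mathbb C$-valued and the $\mathbb S^1$-valued minimizers have the same degrees on the holes. These assumptions keep the sample far below the first critical field, and the absence of bulk vortices is essential to the proof.

We remove both assumptions in \eqref{eq:old}. We require only that the vortex cores be small compared to the holes and to the distance between vortices. To our knowledge, the degrees of shrinking holes have not previously been determined in the presence of bulk vortices. The difficulty is that a change of one degree affects the energy by much less than the error in the known expansions for the mixed phase.

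We therefore compare the minimizer only with modifications of itself. Multiplying it by a vortex or an antivortex, and using a decomposition of the type introduced by Lassoued and Mironescu \cite{LM}, gives pointwise bounds on the induced field. This is close in spirit to Lieb's argument for Coulomb systems, presented in \cite{RS}. To make the bounds sharp we push the surrounding vortices aside, in the manner of the transport method for Coulomb gases \cite{LS}. The maximum principle then links the induced field to an obstacle problem, whose height is essentially that of \cite{SS12}.

Section \ref{sec:main} states the results, and Section \ref{sec:obst} describes the obstacle problem near a hole. Section \ref{sec:dec} contains the energy decomposition and the first pointwise bounds. Section \ref{sec:bulk} deals with the bulk vortices, and Section \ref{sec:scr} with the sharp bound. The main theorem is proved in Section \ref{sec:proof} and its consequences in Section \ref{sec:cor}. The gradient estimates are proved in the Appendix.

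\section{Main results}\label{sec:main}

Let $\Omega\subset\R^2$ be smooth, bounded and simply connected, and let $a_1,\dots,a_N\in\Omega$ be distinct. Set $\omega_j=B(a_j,\delta)$ and $\Od=\Omega\setminus\bigcup_j\overline{\omega}_j$. With $\nabla_A=\nabla-iA$ and $V(u)=(1-|u|^2)^2/(4\eps^2)$, let
\[
GL[u,A]=\int_{\Od}\Big(\frac12|\nabla_Au|^2+V(u)\Big)dx+\frac12\int_\Omega(\curl A-H)^2dx .
\]
Throughout, $(u,A)$ is any minimizer of $GL$ over $H^1(\Od;\mathbb C)\times H^1(\Omega;\R^2)$. The parameters satisfy
\begin{equation}\label{eq:range}
\delta\le\eta,\qquad \eps\le\eta\delta,\qquad 0\le H\le\eta\eps^{-2}
\end{equation}
for a small $\eta$. We put
\[
\ell=(H+\Le)^{-1/2},\qquad m=\frac12\log\frac\ell\eps,\qquad b=H-m .
\]
In the mixed phase $\ell$ is the order of the distance between vortices. As $\eta\to0$ we have $\ell\to0$ and $m\to\infty$.

\begin{definition}
Let $w$ minimize $\int_{\Od}\big(|\nabla w|^2+(w-H)^2\big)$ among all $w\in H^1_0(\Od)$ with $w\le m$. The \emph{predicted degree} of the hole $\omega_j$ is the real number
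\[
T_j=\frac1{2\pi}\int_{\partial\omega_j}\partial_rw\,ds+\frac12H\delta^2,\qquad r=|x-a_j| .
\]
\end{definition}

Without the constraint $w\le m$, the function $H-w$ would solve the linear problem of \cite{BGIR} for the induced field, with real degrees $T_j$.

Fix $r_0\le1/8$ such that the disks $B(a_j,8r_0)$ are disjoint and lie in $\Omega$, and set $K=144r_0^{-2}$. If $H\ge K\Le$, then $w$ is radial near each hole and reaches the value $m$ at a radius $R$ that does not depend on $j$ (Lemma \ref{lem:radial}).

\begin{theorem}\label{thm:main}
There are $\eta>0$ and $C$, depending only on $\Omega$, $a_1,\dots,a_N$ and $r_0$, such that the following holds under \eqref{eq:range}. The function $u$ does not vanish on $\partial\Od$, and the degrees $D_j=\deg(u/|u|,\partial\omega_j)$ satisfy
\begin{enumerate}
\item[\bf(i)] $\displaystyle |D_j-T_j|\le\frac12+\frac C{\Ld}$ \ if $H\le\frac14\Le$;
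\item[\bf(ii)] $\displaystyle |D_j-T_j|\le\frac12+\frac{C\log\Le}{\Ld}$ \ if $\frac14\Le<H<K\Le$;
\item[\bf(iii)] $\displaystyle |D_j-T_j|\le\frac12+\frac C{\log(R/\delta)}$ \ if $H\ge K\Le$.
\end{enumerate}
In case {\bf(iii)} we also have $|\dist(a_j,\{u=0\})-R|\le C\ell$.
\end{theorem}

Thus $D_j$ is the integer $[\![T_j]\!]$ nearest to $T_j$, unless the distance from $T_j$ to $\mathbb Z+\frac12$ is at most the error term. We do not resolve such near ties. In case (iii) the error tends to zero exactly when $H\delta^2/m\to0$, and it is always at most $CT_j/m$; see Lemma \ref{lem:radial}.

The first consequence concerns the fields considered in \cite{BGIR}, for an arbitrary ratio of the two logarithms.

\begin{corollary}\label{cor:sigma}
Let $H=\sigma\Ld$ with $\sigma>0$ fixed. Let $\delta\to0$, $\eps/\delta\to0$ and $\Le/\Ld\to\lambda\in[1,\infty]$. Let $\zeta$ minimize $\int_\Omega\big(|\nabla\zeta|^2+(\zeta-\sigma)^2\big)$ among all $\zeta\in H_0^1(\Omega)$ with $\zeta\le\lambda/2$. Then
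\[
\limsup|D_j-\zeta(a_j)|\le\tfrac12 .
\]
\end{corollary}

\begin{remark}
Let $-\Delta\xi_0+\xi_0=0$ in $\Omega$ and $\xi_0=1$ on $\partial\Omega$. By \cite[Corollary 1]{BGIR}, the degrees of the $\mathbb S^1$-valued minimizer are $[\![\sigma(1-\xi_0(a_j))]\!]$, apart from ties. So, apart from ties, the two degrees agree if and only if
\[
[\![\zeta(a_j)]\!]=[\![\sigma(1-\xi_0(a_j))]\!].
\]
For $\lambda=\infty$ we have $\zeta=\sigma(1-\xi_0)$, and we recover the main theorem of \cite{BGIR}. For $\lambda<\infty$ and large $\sigma$ we have $\zeta(a_j)=\lambda/2$. The true degrees then saturate, while the $\mathbb S^1$-valued ones grow linearly in $\sigma$.
\end{remark}

In stronger fields the degrees increase again. We locate each transition up to a constant factor.

\begin{corollary}\label{cor:trans}
Assume \eqref{eq:range} with $\eta$ small, and let $H\ge K\Le$. Then $D_j\ge1$. For each integer $d\ge1$ there is $C_d$ such that, with $H_d=\delta^{-2}(\eps/\delta)^{1/d}$,
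\[
D_j\le d\quad\text{if }H\le H_d/C_d,\qquad D_j\ge d+1\quad\text{if }H\ge C_dH_d .
\]
\end{corollary}

For example, let $\eps=\delta^\lambda$ and $H=\delta^{-2\gamma}$ with $0<\gamma<1<\lambda$. If $\frac{\lambda-1}{2(1-\gamma)}$ is not an integer, then $D_j=\big\lceil\frac{\lambda-1}{2(1-\gamma)}\big\rceil$ for small $\delta$. The first transition occurs at $\delta^3\asymp\eps\ell^2$, a criterion that goes back to Buzdin \cite{Buz}.

One would like the error in (ii) to be $o(1)$ with no relation between $\Le$ and $\delta$. This is false, and the stated error has the right order.

\begin{proposition}\label{prop:sharp}
Let $\Omega$ be the unit disk with one hole at its center, and fix a small $\delta$. For all small $\eps$ there is a field $H$ in the range {\bf(ii)} for which
\[
D_1-T_1\ge\frac{\log\Le}{12\Ld}.
\]
\end{proposition}

Below, $c$ and $C$ are positive constants with the same dependence as in Theorem \ref{thm:main}, and $\eta$ is as small as needed. Several uniform bounds are proved by contradiction along sequences with $\eta\to0$, whose index we omit. We write $x^\perp=(-x_2,x_1)$ and $R_0=1+\operatorname{diam}\Omega$.

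\section{The obstacle problem}\label{sec:obst}

By the standard theory \cite{KS}, $w\in W^{2,p}(\Od)$ for all $p<\infty$, $0\le w\le\min(m,H)$, and
\[
-\Delta w+w=H-b\,\mathbf 1_{\{w=m\}} .
\]
We extend $w$ by zero to the holes. With $r=|x-a_j|$, the mean $\overline w(r)$ of $w$ over $\partial B(a_j,r)$ satisfies
\begin{equation}\label{eq:wflux}
r\overline w'(r)=T_j-\frac1{2\pi}\int_{B(a_j,r)}\big(H-w-b\,\mathbf 1_{\{w=m\}}\big)dx,\qquad\delta\le r\le4r_0 .
\end{equation}

In the rest of this section $H\ge K\Le$. Then $\frac12\ell^{-2}\le b\le\ell^{-2}$ and $\ell\Le^{1/2}\le r_0/12$. For $S>0$, let $y_S$ be the radial $C^1$ function that vanishes for $r\ge S$ and solves $\Delta y_S=y_S+b$ for $0<r<S$. It is positive and decreasing on $(0,S)$, and
\[
y_S(r)=\int_r^S(b+y_S(s))\,s\log(s/r)\,ds .
\]
We have $s\log(s/r)\ge s-r$, and $\log(s/r)\ge\frac12\log(S/r)$ for $s\ge(S+r)/2$. Hence, if $r\le S$ and $y_S(r)\le b$,
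\begin{equation}\label{eq:y}
y_S(r)\ge\frac{(S-r)^2}{4\ell^2},\qquad \frac1{16}\le\frac{\ell^2\,y_S(r)}{S(S-r)\log(S/r)}\le2 .
\end{equation}
The lower bounds hold without the condition $y_S(r)\le b$. In particular, every number in $[0,2\Le]$ equals $y_S(\delta)$ for some $S\in[\delta,r_0]$.

\begin{lemma}\label{lem:radial}
Let $y_R(\delta)=m$ and $L=\log(R/\delta)$. Then $w=m-y_R(|x-a_j|)$ in $B(a_j,4r_0)\setminus\omega_j$. Moreover,
\[
R\ge c\ell,\qquad R-\delta\le2\ell\sqrt m,\qquad \frac{R^2}{4\ell^2}\le T_j\le\frac{R^2}{2\ell^2},\qquad T_j(L-1)\le m\le T_jL,
\]
and $m\ell^2/\delta^2$ is comparable to $e^L(e^L-1)L$.
\end{lemma}

\begin{proof}
If $B(x_0,2\sqrt{m/b})\subset\Od$, comparison with the subsolution $m-\frac b4|x-x_0|^2$ gives $w(x_0)=m$. So $w=m$ on $\partial B(a_j,4r_0)$, and the formula for $w$ follows from uniqueness for the obstacle problem.

The bound on $R-\delta$ and the last assertion follow from \eqref{eq:y}. Since $\delta\ge\eps$, we get $L\le\log(1+2\ell\sqrt m/\eps)\le Cm$. Together with $m\le2\ell^{-2}R^2L$, this gives $R\ge c\ell$.

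By \eqref{eq:wflux} at $r=R$ we have $2\pi T_j=\int_{B(a_j,R)}(H-w)$, so $bR^2\le2T_j\le HR^2$. Integrating \eqref{eq:wflux} against $dr/r$ gives $0\le T_jL-m\le HR^2/4\le T_j$.
\end{proof}

\section{Energy decomposition}\label{sec:dec}

Write $\rho=|u|$, $h=\curl A$, $\psi=H-h$ and $J(u,A)=\operatorname{Im}(\bar u\nabla_Au)$. As usual, $\rho\le1$, and the Euler--Lagrange equations read
\[
-\nabla_A^2u=\eps^{-2}u(1-\rho^2),\quad J(u,A)=\nabla^\perp\psi\quad\text{in }\Od,\qquad \nu\cdot\nabla_Au=0\quad\text{on }\partial\Od .
\]
Moreover, $\psi\in H^1_0(\Omega)$, and $\psi$ equals a constant $\psi_j$ in $\omega_j$. We extend $\psi$ by zero to $\R^2$. Lemma \ref{lem:lip} in the Appendix gives
\begin{equation}\label{eq:lip}
|\nabla\psi|\le|\nabla_Au|\le C/\eps\quad\text{in }\Od .
\end{equation}

\begin{lemma}\label{lem:dec}
For every Lipschitz function $v:\Od\to\mathbb C$ and every bounded vector field $B$,
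\begin{multline*}
\int_{\Od}\Big(\frac12|\nabla_{A+B}(uv)|^2+V(uv)\Big)-\int_{\Od}\Big(\frac12|\nabla_Au|^2+V(u)\Big)\\
\le\int_{\Od}\Big(\frac12|\nabla_Bv|^2+V(v)+\nabla^\perp\psi\cdot J(v,B)\Big).
\end{multline*}
\end{lemma}

\begin{proof}
We expand
\begin{align*}
\tfrac12|\nabla_{A+B}(uv)|^2&=\tfrac12|v|^2|\nabla_Au|^2+\tfrac12\rho^2|\nabla_Bv|^2+\tfrac14\nabla\rho^2\cdot\nabla|v|^2+J(u,A)\cdot J(v,B),\\
V(uv)&=V(u)+\rho^4V(v)+\tfrac1{2\eps^2}\rho^2(1-\rho^2)(1-|v|^2).
\end{align*}
Test the equation $\frac12\Delta\rho^2=|\nabla_Au|^2-\eps^{-2}\rho^2(1-\rho^2)$, $\partial_\nu\rho^2=0$, with $|v|^2-1$. This shows that the left side of the claim equals
\[
\int_{\Od}\Big(\frac12\rho^2|\nabla_Bv|^2+\rho^4V(v)+J(u,A)\cdot J(v,B)\Big).
\]
Now use $\rho\le1$.
\end{proof}

\begin{lemma}\label{lem:dip}
Let $s_x=\max\{\eps,\dist(x,\Od)\}$. For all $x,y\in\R^2$,
\[
|\psi(x)-\psi(y)|\le\frac12\log\Big(1+\frac{|x-y|}{s_x}\Big)+\frac12\log\Big(1+\frac{|x-y|}{s_y}\Big)+C .
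\]
\end{lemma}

\begin{proof}
By \eqref{eq:lip} we may assume $|x-y|\ge4\eps$. Put $s=\min(s_x,|x-y|/4)$ and $s'=\min(s_y,|x-y|/4)$. Each of the cores $B(x,s)$, $B(y,s')$ either has radius $\eps$ or misses $\Od$. Hence $\psi$ oscillates by at most $C$ on each core. In complex notation let
\[
v(z)=\frac{z-x}{\max(|z-x|,s)}\cdot\frac{\overline{z-y}}{\max(|z-y|,s')} .
\]
Outside the cores, $|v|=1$ and $|\nabla v|=|x-y|/(|z-x||z-y|)$. Therefore
\[
\int_{\Od}\Big(\frac12|\nabla v|^2+V(v)\Big)\le\pi\log\frac{|x-y|}s+\pi\log\frac{|x-y|}{s'}+C .
\]
The function $\curl J(v,0)$ is supported in the cores. Its integrals over them are $2\pi$ and $-2\pi$, and its $L^1$ norm is bounded. Thus
\[
\int\nabla^\perp\psi\cdot J(v,0)=-\int\psi\curl J(v,0)=-2\pi(\psi(x)-\psi(y))+O(1).
\]
Apply Lemma \ref{lem:dec} to the inequalities $GL[uv,A]\ge GL[u,A]$ and $GL[u\bar v,A]\ge GL[u,A]$.
\end{proof}

We use three special cases. First,
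\begin{equation}\label{eq:osc}
|\psi(x)-\psi(y)|\le\log(1+|x-y|/\eps)+C .
\end{equation}
Second, taking $y$ at distance $1$ from $\Omega$,
\begin{equation}\label{eq:sup}
|\psi|\le\tfrac12\Le+C,\qquad|\psi_j|\le\tfrac12\Ld+C .
\end{equation}
In particular $|h|\le\ell^{-2}$. Third, if $x\in\Od$ and $t=\dist(x,\omega_j)$, then taking $y$ at depth $\min(t,\delta)$ in the hole gives
\begin{equation}\label{eq:bd}
|\psi(x)-\psi_j|\le\tfrac12\log(1+t/\eps)+\tfrac12\log(1+t/\delta)+C .
\end{equation}
In the same way, $|\psi(x)|\le\frac12\log(1+t/\eps)+C$ for $t=\dist(x,\partial\Omega)$.

\section{Bulk vortices}\label{sec:bulk}

Let $Z=\{x\in\overline{\Od}:u(x)=0\}$. For $x\in\overline{\Od}$ and $p\in Z$, set
\[
r_*(x)=\min\big\{\ell,\ \eps+\dist(x,Z),\ \min_j|x-a_j|\big\},\qquad
s(p)=\min\big\{\ell,\ \dist\big(p,\partial\Od\cup(Z\setminus\{p\})\big)\big\}.
\]
The following lemma is proved in the Appendix.

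\begin{lemma}\label{lem:decay}
The zeros of $u$ have degree $\pm1$, and $\min_Zs(p)/\eps\to\infty$ as $\eta\to0$. Moreover, in $\Od$,
\[
\eps|\nabla\psi|\le C\Big(\frac\eps{r_*}\Big)^{5/6},\qquad
1-\rho+\eps|\nabla\rho|\le C\Big(\frac\eps{r_*}\Big)^{5/3},\qquad
|\Delta\psi+h|\le\frac{C\eps^{1/2}}{r_*^{5/2}} .
\]
\end{lemma}

Off $Z$ we have $\rho^{-2}\nabla^\perp\psi=\nabla\arg u-A$. Consider a circle $\partial B_r\subset\overline{\Od}$ on which $r_*\ge C\eps$, and let $\overline\psi(r)$ be the mean of $\psi$ over it. Stokes' formula and Lemma \ref{lem:decay} give
\begin{equation}\label{eq:flux}
r\overline\psi'(r)=\deg(u/|u|,\partial B_r)-\frac1{2\pi}\int_{B_r}h+O\Big(r\eps^{3/2}\max_{\partial B_r}r_*^{-5/2}\Big).
\end{equation}
For circles centered at a zero $p$ of degree $n$, integration of \eqref{eq:flux} and \eqref{eq:lip} yield
\begin{equation}\label{eq:mean}
\overline\psi(r)=\psi(p)+n\log(1+r/\eps)+O(1),\qquad r\le s(p)/2 .
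\end{equation}

\begin{lemma}\label{lem:sep}
There is $c_0\in(0,1]$ such that every $p\in Z$ has degree $+1$ and satisfies $s(p)\ge c_0\ell$. If $H\le\frac14\Le$, then $Z$ is empty.
\end{lemma}

\begin{proof}
Consider a sequence with $\eta\to0$, and zeros $p$ of a fixed degree $n$. Put $s=\min_Zs(\cdot)$ and
\[
q(y)=n\big(\psi(p+sy)-\psi(p)\big)-\log(s/\eps).
\]
By \eqref{eq:osc}, $q\le\log(1+|y|)+C$. By \eqref{eq:mean}, the mean of $q$ over $|y|=1/2$ is bounded.

Pass to a subsequence. The rescaled zeros converge to a $1$-separated set $\mathcal Z\ni0$. The rescaled complement of $\Od$ converges locally to a set $\mathcal K$, at distance at least $1$ from $\mathcal Z$. Since $s\to0$, this set is empty, a point, a disk or a half-plane. On compact subsets of the connected set $\mathcal O=\R^2\setminus(\mathcal Z\cup\mathcal K)$, Lemma \ref{lem:decay} gives $\Delta q=-ns^2h+o(1)$, which is bounded. By Harnack's inequality we may assume that $q\to q_\infty$ in $C^1_{\rm loc}(\mathcal O)$, where
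\[
\Delta q_\infty=-n\beta,\qquad\beta=\lim s^2\big(H-\psi(p)-n\log(s/\eps)\big).
\]

\emph{The set $\mathcal K$ has no interior.} Otherwise it comes from $\partial\Omega$ or from a hole with $\delta\ge cs$. Apply \eqref{eq:bd}, or its analogue for $\partial\Omega$, at both $p$ and $p+sy$. This gives $q_\infty\le\frac12\log\dist(y,\mathcal K)+C$ near a point of $\partial\mathcal K$. The harmonic function $q_\infty+n\beta|y|^2/4$ then tends to $-\infty$ uniformly along a boundary arc, which contradicts the two-constants theorem.

\emph{All singularities have the same sign.} Suppose $\mathcal K$ is a point, the limit of $\omega_j$. By \eqref{eq:bd} at $p$, the value of $q$ on the hole is at most $C-\frac12\log(\delta/\eps)$, which tends to $-\infty$. By \eqref{eq:flux}, the mean of $q$ over the rescaled circle $\partial B(a_j,s/4)$ exceeds this value by $nD_j\log(s/4\delta)+O(1)$. This mean is bounded, so $nD_j\ge1$.

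Similarly, let $p'$ be a zero of degree $n'$ at distance $O(s)$ from $p$. Since $q$ is bounded above at $p'$, \eqref{eq:mean} gives $nn'\log(s/\eps)\ge-C$, so $nn'=1$. By \eqref{eq:flux} and B\^ocher's theorem,
\[
\Delta q_\infty=2\pi\sum_{y\in\mathcal Z\cup\mathcal K}k_y\,\boldsymbol\delta_y-n\beta\quad\text{in }\R^2,\qquad k_y\ge1 .
\]

\emph{Conclusion.} Let $\mathcal N(r)=\sum_{|y|<r}k_y$. Jensen's formula and the upper bound on $q$ give
\[
\int_{1/2}^t\mathcal N(r)\frac{dr}r-\frac{n\beta}4t^2\le\log(1+t)+C\qquad\text{for all }t\ge1 .
\]
Hence $n\beta\ge0$, and $\beta=0$ implies $\mathcal Z\cup\mathcal K=\{0\}$.

First choose $p$ with $s(p)=s$. If $s/\ell\to0$, then $\beta=0$, while $\mathcal Z\cup\mathcal K$ meets the unit circle. This contradiction proves $s\ge c_0\ell$. For an arbitrary $p$, \eqref{eq:sup} now gives
\[
n\psi(p)+\log(s/\eps)\ge\tfrac12\Le-\log(1/\ell)-C .
\]
So $n\beta\le\limsup s^2(nH-\frac12\Le)$. This is negative if $n=-1$, and also if $n=1$ and $H\le\frac14\Le$. Both cases are therefore impossible.
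\end{proof}

Put $s_0=c_0\ell/8$. We call $B_p=\overline{B(p,s_0)}$, $p\in Z$, the \emph{vortex disks}, and set $\Omega^\circ=\Od\setminus\bigcup_pB_p$. By \eqref{eq:osc}, \eqref{eq:mean} and Harnack's inequality, $\psi=\psi(p)+2m+O(1)$ on $\partial B_p$. We fill in the wells of $\psi$ by setting
\[
\Psi=\max\big\{\psi,\ \psi(p)+2m-C_1+\ell^{-2}|x-p|^2\big\}\ \text{ in }B_p,\qquad\Psi=\psi\ \text{ elsewhere}.
\]
Here $C_1$ is so large that $\Psi=\psi$ near $\partial B_p$. Then
\begin{equation}\label{eq:Psi}
|\Psi-\psi(p)-2m|\le C\quad\text{on }B_p .
\end{equation}
By \eqref{eq:osc}, $\Psi$ equals the paraboloid on a disk $B(p,c\ell)$. The paraboloid is at most $\Le$ on $B_p$, so it is a subsolution of $-\Delta f+f=H$. A maximum of subsolutions is a subsolution. Lemma \ref{lem:decay} therefore gives, in the weak sense,
\begin{equation}\label{eq:subsuper}
-\Delta\Psi+\Psi\le H+\mathcal E\ \text{ in }\Od,\qquad-\Delta\Psi+\Psi\ge H-\mathcal E\ \text{ in }\Omega^\circ,
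\end{equation}
where $\mathcal E=C_2\eps^{1/2}\big(\ell^{-5/2}+\sum_j|x-a_j|^{-5/2}\big)$. Finally, \eqref{eq:sup} and \eqref{eq:Psi} give
\begin{equation}\label{eq:rough}
\Psi\le m+E_0\ \text{ in }\overline{\Od},\qquad\Psi\ge m-E_0\ \text{ on the vortex disks},\qquad E_0=\tfrac12\log(1/\ell)+C .
\end{equation}

Thus $\Psi$ is an approximate solution of the obstacle problem. The next lemma exploits this.

\begin{lemma}\label{lem:comp}
Let $U\subset\Od$ be open and $E,Y\ge0$. Let $W\in C(\overline U)\cap H^2_{\rm loc}(U)$ satisfy $m-Y\le W\le m$ and $-\Delta W+W\le H$, with equality where $W<m$. Suppose that, in $U$, we have $\Psi\le m+E$ on $\{W=m\}$ and $\Psi\ge m-E$ on the vortex disks. If $\Gamma\ge E$ is harmonic in $U$, continuous on $\overline U$, and $|\Psi-W|\le\Gamma$ on $\partial U$, then
\[
|\Psi-W|\le\Gamma+C+Ce^{-m}Y\quad\text{in }U .
\]
\end{lemma}

\begin{proof}
Let $\Gamma'=\Gamma+1+4C_2\sum_j\big(1-(\eps/|x-a_j|)^{1/2}\big)$. Then $\Gamma+1\le\Gamma'\le\Gamma+C$ and
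\[
-\Delta\Gamma'+\Gamma'\ge\mathcal E+1-C_2e^{-m}\ell^{-2}\ge\mathcal E-\alpha b .
\]
Here $\alpha=0$ if $H<K\Le$, and $\alpha=2C_2e^{-m}$ otherwise. Put $W^\pm=m-(1\pm\alpha)(m-W)$. Then $-\Delta W^++W^+=H+\alpha b$ on $\{W<m\}$, and $-\Delta W^-+W^-\le H-\alpha b$ in $U$.

The function $\Psi-W^+-\Gamma'-\alpha Y$ is nonpositive on $\partial U$ and on $\{W=m\}$. Elsewhere it is a subsolution for $-\Delta+1$, by \eqref{eq:subsuper}. The function $W^--\Psi-\Gamma'-\alpha Y$ is nonpositive on $\partial U$ and on the vortex disks, and is a subsolution elsewhere. By the maximum principle both are nonpositive in $U$. Since $W^+\le W\le W^-$, the claim follows.
\end{proof}

\section{Screening of an added vortex}\label{sec:scr}

In this section $H\ge K\Le$. The bound \eqref{eq:sup} charges an added vortex for its current at all scales up to $1$. Displacing the other vortices removes most of this cost, and it suffices to displace them within a sector.

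\begin{lemma}\label{lem:scr}
There is $C_3$ with the following property. Let either $x_0\in\overline{\Od}$ and $s=\eps$, or $x_0=a_j$ and $s=\delta$. Let $E\ge1$, $t\ge\max(s,C_3E\ell)$ and $0<\tau\le1$, and let $\mathbf e$ be a unit vector. Suppose that the sector
\[
\mathcal C=\{x_0+y:\ t<|y|<\tau,\ y\cdot\mathbf e>|y|/2\}
\]
lies in $\Od$ and that $|\Psi-m|\le E$ on it. Then
\[
|\psi(x_0)|\le\tfrac12\log(t/s)+C\log(2/\tau).
\]
\end{lemma}

\begin{proof}
If $\tau\le64t$, the claim follows from \eqref{eq:sup}. So let $\tau>64t$. Take $x_0=0$, and use polar coordinates $(r,\phi)$ with $\phi=0$ along $\mathbf e$.

\emph{Step 1: the vortex and the displacement.} Fix a smooth function $\Theta$ with $\Theta(\phi+2\pi)=\Theta(\phi)+2\pi$ and with $\Theta'$ supported in $|\phi|\le\pi/6$ modulo $2\pi$. Let $\theta$ equal $\phi$ for $r\le t$ and $\Theta(\phi)$ for $r\ge2t$, interpolated so that $|\nabla\theta|\le C/r$. Put $v=\min(r/s,1)e^{i\theta}$. Then $\curl J(v,0)=2s^{-2}\mathbf 1_{B(0,s)}$, so
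\begin{equation}\label{eq:gain}
\int\nabla^\perp\psi\cdot J(v,0)=-2\pi\psi(x_0)+O(1).
\end{equation}

Let $\chi(r)$ be a cutoff supported in $[3t,\tau/2]$ and equal to $1$ on $[4t,\tau/4]$, with $|\chi'|\le C/r$. For $p\in Z$, let $\chi_p$ be a cutoff supported in $B(p,3s_0)$ and equal to $1$ on $B(p,2s_0)$, with $|\nabla\chi_p|\le C/\ell$. Define
\[
X_0=\frac{\chi(r)\Theta'(\phi)}b\,\frac x{r^2},\qquad X=X_0+\sum_{p\in Z}\chi_p\,\big(X_0(p)-X_0\big).
\]
Then $bX_0^\perp=\chi\nabla\Theta$. For large $C_3$, the $s_0$-neighborhood of the support of $X$ lies in $\mathcal C\cap\{r>2t\}$, and
\begin{equation}\label{eq:X}
|X|\le\frac{C\ell^2}r,\qquad|X-X_0|\le\frac{C\ell^3}{r^2},\qquad|DX|\le\frac{C\ell^2}{r^2}\le\frac14 .
\end{equation}
The field $X$ is constant on each $B(p,2s_0)$. So if $DX(x)\ne0$, then $B(x,s_0)\subset\mathcal C\cap\Omega^\circ$. On this disk $|\psi-m|\le E$ and $|\Delta\psi|\le C\ell^{-2}$, whence $|\nabla\psi(x)|\le CE/\ell$. Since $|\nabla_Au|^2=|\nabla\rho|^2+\rho^{-2}|\nabla\psi|^2$, Lemma \ref{lem:decay} gives
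\begin{equation}\label{eq:dens}
|\nabla_Au|^2+V(u)+(\psi-m)^2\le CE^2\ell^{-2}\qquad\text{where }DX\ne0 .
\end{equation}

\emph{Step 2: the competitor.} The map $\Phi=\mathrm{id}+X$ is a diffeomorphism of $\Omega$ and of $\Od$. Put
\[
\mathcal J=\det D\Phi,\qquad Q=\mathcal J\,D\Phi^{-1}D\Phi^{-T},\qquad B=b\,(X^\perp+X_1\nabla X_2).
\]
Then $\curl B=b(\dv X+\det DX)=b(\mathcal J-1)$. Define $(u',A')$ by
\[
u'\circ\Phi=uv,\qquad D\Phi^T(A'\circ\Phi)=A+B .
\]
We have $\mathcal J\,(\curl A')\circ\Phi=h+b(\mathcal J-1)$, that is, $(H-\curl A')\circ\Phi=m+(\psi-m)/\mathcal J$. As $\int_\Omega\mathcal J=|\Omega|$, it follows that
\[
\int_\Omega(\curl A'-H)^2=\int_\Omega\psi^2+\int_\Omega(\psi-m)^2(\mathcal J^{-1}-1).
\]
On the support of $X$ we have $|v|=1$ and $\nabla_{A+B}(uv)=v(\nabla_Au+iPu)$, where $P=\nabla\theta-B$. Write $Q[\xi]=\operatorname{Re}(Q\xi\cdot\bar\xi)$. Minimality, a change of variables and Lemma \ref{lem:dec} give
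\begin{equation}\label{eq:test}
0\le\int_{\Od}\Big(\frac12|\nabla_Bv|^2+V(v)\Big)+\int\nabla^\perp\psi\cdot J(v,0)+I,
\end{equation}
where
\[
I=\int\Big(-\nabla^\perp\psi\cdot B+\frac12(Q-\mathrm{Id})[\nabla_Au+iPu]+V(u)(\mathcal J-1)+\frac12(\psi-m)^2(\mathcal J^{-1}-1)\Big).
\]

\emph{Step 3: estimates.} We have $Q=\mathrm{Id}+Q_1+O(|DX|^2)$ with $Q_1=(\dv X)\mathrm{Id}-DX-DX^T$. Let
\[
I_1=\int\Big(-b\nabla^\perp\psi\cdot X^\perp+\frac12Q_1[\nabla_Au]+\Big(V(u)-\frac12(\psi-m)^2\Big)\dv X\Big).
\]
Repeat Step 2 with $v=1$ and with $\alpha X$ in place of $X$. The right side of \eqref{eq:test} becomes $\alpha I_1+O(\alpha^2)$ as $\alpha\to0$, so $I_1=0$. Since $|P|+b|X|\le C/r$, the bounds \eqref{eq:X} and \eqref{eq:dens} give
\begin{align*}
|I|=|I-I_1|&\le C\int\Big(|DX|^2E^2\ell^{-2}+|DX|\big(E\ell^{-1}r^{-1}+r^{-2}\big)\Big)\\
&\le C\int_{r>2t}\big(E^2\ell^2r^{-4}+E\ell r^{-3}\big)\,dx\le C .
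\end{align*}
For $r>4t$ we have $|\nabla_Bv|=|P|$ and $P=(1-\chi)\nabla\Theta+O(\ell r^{-2})$. So the first integral in \eqref{eq:test} is at most $\pi\log(t/s)+C\log(2/\tau)$. With \eqref{eq:gain}, this proves the upper bound on $\psi(x_0)$. Using $(\bar v,-X)$ in place of $(v,X)$ gives the lower bound.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: the degrees of the holes}\label{sec:proof}

By Lemma \ref{lem:sep}, $u\ne0$ on $\partial\Od$. Fix $j$, take $a_j=0$, and write $r=|x|$. The following lemma converts a bound on the fields into a bound on the degree.

\begin{lemma}\label{lem:deg}
Let $\delta<S\le r_0$ with $S-\delta\le C\ell\sqrt m$. Suppose that the annulus $\{\delta<r<S\}$ meets no vortex disk, and that either $S\le\ell$ or $w<m$ in it. If $|\psi-w|\le\frac12\log(S/r)+M$ in this annulus, with $M\ge1$, then
\[
|D_j-T_j|\le\frac12+\frac{CM}{\log(S/\delta)} .
\]
\end{lemma}

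\begin{proof}
Let $z=\overline\psi-\overline w$. Subtract \eqref{eq:wflux} from \eqref{eq:flux} and integrate against $dr/r$ over $(\delta,S)$. The term $\int_{B(0,r)}(\psi-w)$ is $O\big(r^2(\log(S/r)+M)\big)$ and contributes $O(M)$. The coincidence set is either absent or contributes $O(S^2/\ell^2)=O(1)$. The error in \eqref{eq:flux} contributes at most
\[
C\eps^{3/2}\int_\delta^S(r^{-5/2}+\ell^{-5/2})\,dr\le C+C\sqrt m\,e^{-3m}\le C .
\]
Hence $|D_j-T_j|\log(S/\delta)\le|z(S)|+|z(\delta)|+CM\le\frac12\log(S/\delta)+CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, cases (i) and (ii)]
Here $\ell\sqrt m\ge c$. In case (i) there are no vortex disks and $w\le H<m$; we set $E=0$. In case (ii) we set $E=E_0\le C\log\Le$. By \eqref{eq:sup} and \eqref{eq:rough}, Lemma \ref{lem:comp} applies with $U=\Od$, $W=w$, $Y=m$ and $\Gamma=\frac12\sum_i\log(R_0/|x-a_i|)+C+E$. It gives
\begin{equation}\label{eq:low}
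|\Psi-w|\le\tfrac12\log(1/r)+C+E\qquad\text{for }\delta\le r\le r_0 .
\end{equation}
In case (i) we conclude by Lemma \ref{lem:deg} with $S=r_0$ and $M=C$.

In case (ii) with $\delta\le\ell^2$, take $S=s_0$ and $M=C\log\Le$. Then $\log(S/\delta)\ge\frac13\Ld$, and Lemma \ref{lem:deg} gives the claim.

If instead $\delta>\ell^2$, then $\Ld\le C\log\Le$. The maximum principle gives
\[
w\le\frac{HR_0^2}4\,\frac{\log(r/\delta)}{\log(R_0/\delta)}-\frac H4(r^2-\delta^2).
\]
So $w\le m/2$ for $r\le S=\delta^{1-c}$, with a small $c$. There \eqref{eq:low} gives $\Psi<m-E_0$, so by \eqref{eq:rough} this region meets no vortex disk. Apply Lemma \ref{lem:deg} with $M=C\log\Le$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, case (iii)]
For $2r_0\le t\le4r_0$, let $E(t)$ be the least $E\ge1$ such that, in $\{\delta\le r\le t\}$, we have $\Psi\le m+E$ everywhere and $\Psi\ge m-E$ on the vortex disks. By \eqref{eq:rough}, $E(t)\le E_0$. The main task is to bound $E(t)$ by a constant.

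Let $2r_0\le t_1<t_2\le4r_0$, $\tau=(t_2-t_1)/4$ and $E=E(t_2)$. In Steps 1 and 2, and in the first part of Step 3, we assume $\tau\ge1/E_0$. Then $\tau\gg\ell E_0$.

\emph{Step 1: lower bounds.} By \eqref{eq:sup}, $h\ge\frac12\ell^{-2}$. By Lemma \ref{lem:decay},
\begin{equation}\label{eq:sh}
y\mapsto\Psi(y)+\frac{|y-x|^2}{16\ell^2}\quad\text{is superharmonic in }\Omega^\circ\cap\{\ell<|y|<6r_0\}
\end{equation}
for every $x$. We use the minimum principle for this function in three disks centered at $x$.

First take the radius $6\ell\Le^{1/2}\le r_0/2$. Since $\Psi\ge m-2\Le$ everywhere, \eqref{eq:rough} gives $\Psi(x)\ge m-E_0$ for $r_0\le|x|\le5r_0$.

Next take the radius $4\ell\sqrt{E_0}\le\tau$. The bound just proved controls the boundary values, and we obtain
\begin{equation}\label{eq:outer}
\Psi(x)\ge m-E\qquad\text{for }|x|=t_2-\tau .
\end{equation}

Finally take the radius $8\ell\sqrt m$, with the disk at distance $\ell$ from the hole. If it met no vortex disk, $\psi$ would oscillate on it by at least $4m$, contrary to \eqref{eq:osc}. So some point within $\ell+16\ell\sqrt m$ of the hole lies on the boundary of a vortex disk. There $\psi\ge m-E$, and \eqref{eq:osc} gives
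\begin{equation}\label{eq:psij}
m-\psi_j\le3m+E .
\end{equation}

\emph{Step 2: comparison with a radial solution.} Choose $R'\in[\delta,r_0]$ with $y_{R'}(\delta)=(m-\psi_j)_+$, and put $W=m-y_{R'}$. By \eqref{eq:outer} and the definition of $E$, we have $|\Psi-W|\le E$ on the boundary of $U=\{\delta<r<t_2-\tau\}$. Apply Lemma \ref{lem:comp} with $\Gamma=E$ and, by \eqref{eq:psij}, $Y=3m+E$. This gives
\begin{equation}\label{eq:W}
|\Psi-W|\le C_4E\quad\text{in }\overline U .
\end{equation}

\emph{Step 3: $E(t)$ is bounded.} Let $\delta\le|x_0|\le t_1+\ell$, and suppose that $y_{R'}(|x_0|)\le(C_4+1)E$. By \eqref{eq:y}, $|x_0|\ge R'-C\ell\sqrt E$. Consider the sector with vertex $x_0$, axis $x_0/|x_0|$, and radii $t=CE\ell$ and $\tau$. For large $C$ it lies in $\{R'<r<t_2-\tau\}$, where $|\Psi-m|\le C_4E$. Lemma \ref{lem:scr} gives
\[
|\psi(x_0)|\le m+F,\qquad F=\tfrac12\log E+C\log(2/\tau).
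\]

By \eqref{eq:W}, this applies to the center $p$ of every vortex disk that meets $\{r\le t_1\}$, because $\Psi(p)\ge m-E$. By \eqref{eq:Psi}, $\Psi\ge m-F-C$ on such a disk.

At the points where $y_{R'}>(C_4+1)E$, \eqref{eq:W} gives $\psi\le m$. Thus $\psi\le m+F$ throughout $\{\delta\le r\le t_1+\ell\}$. By \eqref{eq:Psi}, $\Psi\le m+F+C$ for $r\le t_1$. We have proved that $E(t_1)\le F+C$, and so
\[
E(t_1)\le\frac12E(t_2)+\frac C{t_2-t_1}.
\]
This inequality also holds if $\tau<1/E_0$, since $E(t_1)\le E_0$. Iterating it along the radii $4r_0-(3/4)^kr_0$, $k\ge0$, gives $E(3r_0)\le C$. Now \eqref{eq:W} with $t_1=2r_0$ and $t_2=3r_0$ yields
\begin{equation}\label{eq:W1}
|\Psi-W|\le C\qquad\text{for }\delta\le r\le2r_0 .
\end{equation}

\emph{Step 4: the field in the hole.} By \eqref{eq:W1}, Lemma \ref{lem:scr} applies with $x_0=a_j$, $t=R'+C\ell$ and $\tau=2r_0$. It gives
\[
|\psi_j|\le\tfrac12\log\big((R'+\ell)/\delta\big)+C .
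\]
We claim that $R'\le CR$. Suppose $R'\ge2R$, and put $L'=\log(R'/\delta)\ge\max(L,\log2)$. By \eqref{eq:y} and $R\ge c\ell$,
\[
c\ell^{-2}R'^2L'\le y_{R'}(\delta)\le y_R(\delta)+|\psi_j|\le2\ell^{-2}R^2L+CL'\le C\ell^{-2}R^2L' .
\]
This proves the claim, and hence $|\psi_j|\le\frac12L+C$.

Let $R''=\max(R,R')\le CR$. On $r=R''$ we have $w=m$ and $|\Psi-m|\le C$. Apply Lemma \ref{lem:comp} in $\{\delta<r<R''\}$, now to the solution $w$, with $Y=m$ and $\Gamma=\frac12\log(R''/r)+C$. We obtain
\begin{equation}\label{eq:final}
|\Psi-w|\le\tfrac12\log(R/r)+C\qquad\text{for }\delta\le r\le R .
\end{equation}

\emph{Step 5: conclusion.} Suppose that a point of a vortex disk has $r<R$. There $\Psi\ge m-C$, so $y_R(r)\le\frac12\log(R/r)+C$. Using \eqref{eq:y} and $\log(R/r)\ge(R-r)/R$, we get $R-r\le C\ell$. By Lemma \ref{lem:sep}, the vortex disks therefore lie in
\[
r\ge\max(R-C\ell,\ \delta+c\ell)\ge S:=\delta+c'(R-\delta)
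\]
for some $c'\in(0,1)$. We have $S\ge c'R$ and, by concavity, $\log(S/\delta)\ge c'L$. By \eqref{eq:final}, Lemma \ref{lem:deg} applies with $M=C$ and proves (iii).

It remains to find a zero with $r\le R+C\ell$. At $r=R$, \eqref{eq:W1} and \eqref{eq:final} give $y_{R'}(R)\le C$, so $R'\le R+C\ell$. In $\{R'+\ell<r<2r_0\}$ we have $|\Psi-m|\le C$. By \eqref{eq:sh}, every disk of radius $C\ell$ in this annulus meets a vortex disk.
\end{proof}

\section{Proofs of the corollaries and of Proposition \ref{prop:sharp}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor:sigma}]
The error terms in Theorem \ref{thm:main} tend to zero. Indeed, $\Le\le4\sigma\Ld$ in case (ii), and $R\ge c\ell\ge c\Ld^{-1/2}$ in case (iii), with constants depending on $\sigma$. So it suffices to show that $T_j\to\zeta(a_j)$.

Define $\zeta_\delta$ as $\zeta$, but with the obstacle $m/\Ld$, which tends to $\lambda/2$. The comparison principle gives $\zeta_\delta\to\zeta$ uniformly, and
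\[
\zeta_\delta-\sigma\sum_i\frac{\log(R_0/|x-a_i|)}{\log(R_0/\delta)}\le\frac w{\Ld}\le\zeta_\delta\quad\text{in }\Od .
\]
By \eqref{eq:wflux}, $\overline w(r)=T_j\log(r/\delta)+O(Hr^2)$. Divide by $\Ld$, let $\delta\to0$, and then let $r\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:trans}]
We use Lemma \ref{lem:radial} and the identity $2m=\log(\ell/\delta)+\log(\delta/\eps)$. Since $1/L\le T_j/m$, Theorem \ref{thm:main} gives $|D_j-T_j|\le\frac12+\frac12T_j$.

Suppose $D_j\le d$, where $d\ge0$. Then $T_j\le2d+1$, so $R\le C_d\ell$, and
\[
2m\le2T_jL\le(2d+1)L+C\le(2d+1)\log(\ell/\delta)+C_d .
\]
That is, $\log(\delta/\eps)\le2d\log(\ell/\delta)+C_d$. For $d=0$ this is impossible when $\eta$ is small. For $d\ge1$ it means $H\le C_dH_d$.

Suppose $D_j\ge d+1$, where $d\ge1$. We claim that $\log(\delta/\eps)\ge2d\log(\ell/\delta)-C_d$, which means $H\ge H_d/C_d$. If $L\le2$, the claim is trivial because $R\ge c\ell$. Otherwise it follows from
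\[
2m\ge2T_j(L-1)\ge(2d+1-C/L)(L-1)\ge(2d+1)\log(\ell/\delta)-C_d .
\]
Enlarging $C_d$ gives both assertions.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Here $\eps\to0$, and the terms $O(1)$ may depend on $\delta$. Let $\xi$ be the radial solution of $-\Delta\xi+\xi=1$ in $\Od$ with zero boundary values. For small $\delta$ we have $1/10\le\max\xi\le1$. Put $\Lambda=\log\Le$ and choose $H$ so that
\[
H\max\xi=\tfrac12\Le-\tfrac18\Lambda .
\]
Then $H$ is in the range (ii), $\log(1/\ell)=\frac12\Lambda+O(1)$, and $m=H\max\xi-\frac18\Lambda+O(1)$.

We first show that $Z$ is empty. For small $\eps$ we have $\mathcal E\le1$, so $\mu=H+1+\Delta\Psi-\Psi$ is a nonnegative measure. If $G$ is the Dirichlet Green operator of $-\Delta+1$ in $\Od$, then $\Psi=H\xi-G\mu+O(1)$. Suppose $p\in Z$. By \eqref{eq:rough},
\[
\Psi(p)\ge H\max\xi-\tfrac38\Lambda-O(1).
\]
In particular $\xi(p)\to\max\xi$, so $p$ stays away from $\partial\Od$. By \eqref{eq:flux}, \eqref{eq:mean} and \eqref{eq:Psi},
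\[
\mu(B_p)=2\pi-\int_{B_p}(\Psi-\psi)+o(1)=2\pi+o(1).
\]
Hence $G\mu(p)\ge(1-o(1))\log(1/\ell)=(\frac12-o(1))\Lambda$. This contradicts the lower bound on $\Psi(p)$.

Since $Z$ is empty, \eqref{eq:subsuper} gives $\psi=H\xi+O(1)$. Integrating \eqref{eq:flux} over $\delta<r<1/2$, we find $D_1=H\delta\xi'(\delta)+\frac12H\delta^2+O(1)$. Thus $D_1-T_1=\delta z'(\delta)+O(1)$, where $z=H\xi-w\ge0$ is radial. We have $z(\delta)=0$ and $\Delta z\le z$, so
\[
z(r)\le\delta z'(\delta)\log(r/\delta)+\int_\delta^rz(s)\,s\log(r/s)\,ds\le\delta z'(\delta)\Ld+\tfrac14\max z .
\]
Finally, $\max z\ge H\max\xi-m=\frac18\Lambda-O(1)$. So $\delta z'(\delta)\ge\frac3{32}\Lambda/\Ld-O(1)$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} S.~Alama and L.~Bronsard. Vortices and pinning effects for the Ginzburg--Landau model in multiply connected domains. \emph{Comm. Pure Appl. Math.}, 59:36--70, 2006.

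\bibitem{BGIR} L.~Berlyand, D.~Golovaty, O.~Iaroshenko, and V.~Rybalko. On approximation of Ginzburg--Landau minimizers by $\mathbb S^1$-valued maps in domains with vanishingly small holes. \emph{J. Differential Equations}, 264:1317--1347, 2018. arXiv:1701.01534.

\bibitem{BR} L.~Berlyand and V.~Rybalko. Homogenized description of multiple Ginzburg--Landau vortices pinned by small holes. \emph{Netw. Heterog. Media}, 8:115--130, 2013.

\bibitem{Buz} A.~I. Buzdin. Multiple-quanta vortices at columnar defects. \emph{Phys. Rev. B}, 47:11416, 1993.

\bibitem{DS} M.~Dos Santos. Magnetic Ginzburg--Landau energy with a periodic rapidly oscillating and diluted pinning term. arXiv:1904.02381, 2019.

\bibitem{DM} M.~Dos Santos and O.~Misiats. Ginzburg--Landau model with small pinning domains. \emph{Netw. Heterog. Media}, 6(4), 2011.

\bibitem{KS} D.~Kinderlehrer and G.~Stampacchia. \emph{An Introduction to Variational Inequalities and Their Applications}. Academic Press, 1980.

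\bibitem{LM} L.~Lassoued and P.~Mironescu. Ginzburg--Landau type energy with discontinuous constraint. \emph{J. Anal. Math.}, 77:1--26, 1999.

\bibitem{LS} T.~Lebl\'e and S.~Serfaty. Fluctuations of two dimensional Coulomb gases. \emph{Geom. Funct. Anal.}, 28:443--508, 2018.

\bibitem{Mir} P.~Mironescu. Les minimiseurs locaux pour l'\'equation de Ginzburg--Landau sont \`a sym\'etrie radiale. \emph{C. R. Acad. Sci. Paris S\'er. I}, 323:593--598, 1996.

\bibitem{MS} G.~S. Mkrtchyan and V.~V. Shmidt. Interaction between a cavity and a vortex in a superconductor of the second kind. \emph{Sov. Phys. JETP}, 34:195, 1972.

\bibitem{RS} S.~Rota Nodari and S.~Serfaty. Renormalized energy equidistribution and local charge balance in 2D Coulomb systems. \emph{Int. Math. Res. Not.}, 2015(11):3035--3093.

\bibitem{San} E.~Sandier. Locally minimising solutions of $-\Delta u=u(1-|u|^2)$ in $\R^2$. \emph{Proc. Roy. Soc. Edinburgh Sect. A}, 128:349--358, 1998.

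\bibitem{SS00} E.~Sandier and S.~Serfaty. A rigorous derivation of a free-boundary problem arising in superconductivity. \emph{Ann. Sci. \'Ecole Norm. Sup.}, 33:561--592, 2000.

\bibitem{SS07} E.~Sandier and S.~Serfaty. \emph{Vortices in the Magnetic Ginzburg--Landau Model}. Birkh\"auser, 2007.

\bibitem{SS12} E.~Sandier and S.~Serfaty. From the Ginzburg--Landau model to vortex lattice problems. \emph{Comm. Math. Phys.}, 313:635--743, 2012.

\bibitem{Sha} I.~Shafrir. Remarks on solutions of $-\Delta u=(1-|u|^2)u$ in $\R^2$. \emph{C. R. Acad. Sci. Paris S\'er. I}, 318:327--331, 1994.

\end{thebibliography}

\appendix
\section{Appendix. Gradient estimates}

\begin{lemma}\label{lem:lip}
We have $|\nabla_Au|\le C/\eps$ in $\Od$. For every $x_0\in\overline{\Od}$, there is a gauge in which $u(x_0+\eps\,\cdot)$ is locally bounded in $C^{1,1/2}$ up to the boundary.
\end{lemma}

\begin{proof}
Comparison with the normal state gives $GL[u,A]\le|\Omega|/(4\eps^2)$. Hence $\|\psi\|_{H^1(\R^2)}\le C/\eps$. The rescaled field $\eps^2(H-\psi)(x_0+\eps\,\cdot)$ is therefore bounded in $H^1$ on every fixed disk. In a suitable gauge, the rescaled potential is bounded in $H^2$ there. The rescaled boundary is uniformly smooth, since $\delta\ge\eps$. As $|u|\le1$, Caccioppoli's inequality and the local $L^p$ estimates for the Neumann problem bound the rescaled $u$ in $W^{2,4}$.
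\end{proof}

The proof of Lemma \ref{lem:decay} uses the following classification.

\begin{theorem}[Shafrir \cite{Sha}, Sandier \cite{San}, Mironescu \cite{Mir}]\label{thm:class}
Let $U:\R^2\to\mathbb C$ be a bounded solution of $-\Delta U=U(1-|U|^2)$ that minimizes $\int\big(\frac12|\nabla U|^2+\frac14(1-|U|^2)^2\big)$ under compactly supported perturbations. Then either $U$ is a constant of modulus one or, up to a translation and a constant phase, $U=f_0(r)e^{\pm i\phi}$. Here $f_0$ is the radial vortex profile, with $f_0(0)=0$, $f_0'(0)>0$, and $f_0>0$ on $(0,\infty)$.
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
We measure lengths in units of $\eps$. Then $|\nabla_Au|\le C$ and $|h|\le\ell^{-2}\le r_*^{-2}$.

\emph{Step 1: blow-up.} Let $\eta\to0$, and center the coordinates at arbitrary points of $\overline{\Od}$. The field $h$ tends to zero uniformly, and so does the curvature of the boundary. By Lemma \ref{lem:lip}, along a subsequence and in a suitable gauge, $A\to0$ locally uniformly and $u\to U$ in $C^1_{\rm loc}$. The limit is defined on the plane or on a half-plane. Comparing $u$ with $u+\varphi$ for $\varphi\in C_c^\infty(\R^2;\mathbb C)$ shows that $U$ is locally minimizing, with free boundary values in the case of a half-plane.

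In that case the even reflection of $U$ is locally minimizing in $\R^2$. A vortex is not even, so $U$ is a unit constant by Theorem \ref{thm:class}. In the case of the plane, $U$ is a unit constant or a vortex with a single nondegenerate zero. This proves the assertions about the zeros. It also shows that
\begin{equation}\label{eq:small}
1-\rho+|\nabla_Au|\to0\quad\text{at points where }r_*\to\infty .
\end{equation}

\emph{Step 2: the modulus.} Put $f=1-\rho$ and $g=|\nabla\psi|$. Off $Z$,
\begin{equation}\label{eq:sys}
-\Delta f+\rho(1+\rho)f=\rho^{-3}g^2,\qquad\Delta\psi+\rho^2h=2\rho^{-1}\nabla\rho\cdot\nabla\psi,
\end{equation}
and $\partial_\nu f=0$ on $\partial\Od$. Let $M=\max\{1,\max r_*^{5/6}g\}$. Fix $x$ with $r=r_*(x)$ large. All disks below are intersected with $\Od$. The function $r_*$ is $1$-Lipschitz. So on $B(x,r/2)$ we have $\rho\ge1/2$, by \eqref{eq:small}, and $g\le g_1:=2Mr^{-5/6}$.

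The function $k=(f-11g_1^2)_+$ satisfies $-\Delta k+\frac34k\le0$ on $B(x,r/2)$. Let $\chi$ be a cutoff supported in this disk and equal to $1$ on $B(x,r/3)$. Testing with $k\chi^{10}$ gives
\[
\int k^2\chi^{10}\le Cr^{-2}\int k^2\chi^8 .
\]
By H\"older's inequality and $k\le1$, we get $\int k^2\chi^{10}\le Cr^{-8}$. Since $k$ is uniformly Lipschitz, $k\le Cr^{-2}\le Cg_1^2$ on $B(x,r/4)$. Hence $f+|\Delta f|\le Cg_1^2$ there. Elliptic estimates at unit scale and \eqref{eq:sys} now give
\begin{equation}\label{eq:g1}
f+|\nabla f|\le Cg_1^2,\qquad|\Delta\psi+h|\le Cg_1^3\qquad\text{on }B(x,r/8).
\end{equation}

\emph{Step 3: $M$ is bounded.} Suppose $M\to\infty$, and let $x$ be a point where $g_0=g(x)=Mr^{-5/6}$. Since $g\le C$, we have $r\to\infty$. By \eqref{eq:small}, $g_0\to0$. Put $t=g_0^{-6/5}=M^{-6/5}r$, so that $t\to\infty$ and $t/r\to0$.

On $B(x,t)$, \eqref{eq:g1} gives $|\Delta\psi|\le C(g_0^3+t^{-2})$, and \eqref{eq:osc} bounds the oscillation of $\psi$ by $C\log t$. If this disk meets $\partial\Od$, then the boundary there has curvature $O(1/r)$ and $\psi$ is constant on it. The gradient estimate for Poisson's equation gives
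\[
g_0\le C\big(t^{-1}\log t+tg_0^3\big)\le C\big(g_0^{6/5}|\log g_0|+g_0^{9/5}\big).
\]
This is impossible as $g_0\to0$.

So $M\le C$, and \eqref{eq:g1} proves the estimates of the lemma where $r_*$ is large. Where $r_*$ is bounded, they follow from $|\nabla_Au|\le C$ and $|\Delta\psi|=|\curl J(u,A)|\le|\nabla_Au|^2+|h|$.
\end{proof}

\end{document}
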